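\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{tm}{Theorem}[subsection]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{pr}[tm]{Proposition}
\newtheorem{rmk}[tm]{Remark}
\newtheorem{defi}[tm]{Definition}

\newcommand{\LL}{\mathbb L}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aone}{{\mathbb A^1}}
\newcommand{\Gm}{{\mathbb G_m}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\PE}{\operatorname{PE}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\pf}{\noindent{\em Proof.} }
\newcommand{\epf}{\hspace*{\fill}$\Box$\medskip}

\title{The symmetric products and the motivic zeta function of a Severi--Brauer variety of dimension at most six}
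\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the motivic zeta function of a Severi--Brauer variety of dimension at most six is rational over the Grothendieck ring of stacks. For threefolds we give a closed formula.
\end{abstract}

\section{Introduction}

This paper determines the motivic zeta function
$$Z_X(t)=\sum_{d\ge 0}[\Sym^dX]\,t^d$$
of a Severi--Brauer variety $X$ whose index is four, a prime, or twice a prime, and shows that it is rational. These cases include every Severi--Brauer variety of dimension at most six. The ground field is any field of characteristic zero. The coefficients are taken in the Grothendieck ring of varieties with the Lefschetz class $\LL$ and the classes $\LL^i-1$ inverted.

Kapranov \cite{ka} introduced $Z_X$ and proved its rationality for curves with a point. Larsen and Lunts \cite{ll} showed that a complex surface has a rational zeta function precisely when its Kodaira dimension is negative. Over a field which is not algebraically closed, the absence of points is a further difficulty. Litt \cite{li} overcame it for geometrically connected curves, in particular for conics, and the rationality problem for Severi--Brauer varieties goes back to his paper. Koll\'ar \cite{ko} found the stable birational types of their symmetric products, which settles the problem modulo $\LL$. That result gives no information once $\LL$ is inverted. For recent questions on the classes of Severi--Brauer varieties, see \cite{lss}.

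Our answer is partial in two respects. We do not prove rationality before localization. We also do not treat the remaining indices, the first of which is eight. The localization does not trivialize the problem: for a threefold of index four, the localized zeta function even detects whether the period is two or four (Remark \ref{nontrivial}).

The method is as follows. We split the coefficient ring by idempotents, one for each way in which the algebra can partially split. On each factor, classes can be computed by linear algebra over a division algebra, as though one were counting points over a finite field. Symmetric products cannot be counted in this way. Instead, we count some moduli stacks which factorize over the affine line, and we recover $Z_X$ as a finite product of their generating series. For prime index one such stack suffices. For index four we need a second one, which comes from the Klein correspondence.

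The main tool is the power structure of Gusein-Zade, Luengo and Melle-Hern\'andez \cite{glm}. It formalizes the stratification by partitions used for Hilbert schemes of points \cite{go}, and was applied to stacks by Bryan and Morrison \cite{bm}. We count the second stack by the Fourier transform method of Hausel \cite{ha}, made motivic by Wyss \cite{wy}. Discarding the varieties over which the algebra splits further is in the spirit of Vishik's isotropic motives \cite{vi}.

The sections are arranged as follows. \S\ref{special} fixes the notation and constructs the idempotents. \S\ref{review} recalls zeta functions and power structures. \S\ref{crit} gives a criterion for a series to be a zeta function. \S\ref{linear} and \S\ref{quadratic} count the two stacks; Proposition \ref{quadpair} is the central computation. Prime index is dealt with in \S\ref{prime}. The formula for index four is Theorem \ref{four}. Index $2p$ is treated in \S\ref{twice}, and Theorem \ref{main} collects the results.

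\section{Some special varieties and idempotents}
\label{special}

Let $k$ be a field of characteristic zero. Varieties may be reducible. Stacks are algebraic, of finite type, and have affine stabilizers. For a field $F\supseteq k$ set
$$\Lambda=\ZZ[q^{\pm1},(q^i-1)^{-1}: i\ge1],\qquad R_F=K_0(\Var_F)\otimes_{\ZZ[q]}\Lambda ,$$
where $q$ acts as $\LL$. We write $R=R_k$. By \cite[\S1]{ek}, $R_F$ is the Grothendieck ring of stacks over $F$, and a quotient stack $Y/G$ by a special group has class $[Y]/[G]$. The group $\GL_j(H)$ is special for every central simple algebra $H$.

For a positive integer $r$ put $[r]=1+q+\cdots+q^{r-1}$. This is a unit of $\Lambda$. We write $[r]_{q^i}$ for its value at $q^i$.

\subsection{Types of fields}

Let $A$ be a central division $k$-algebra of degree $n$, with Brauer class $\alpha$ and Severi--Brauer variety $X$. We assume that $n$ is a prime $p$, or $2p$ with $p$ an odd prime, or $4$.

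The {\em type} of an extension $F$ of $k$ is the pair $(\ind\alpha_F,\ind 2\alpha_F)$. Types are ordered by componentwise divisibility, and the type of an extension of $F$ divides that of $F$. We denote the split type $(1,1)$ by $o$.

If $n=2p$, let $C$ be the conic and $S$ the Severi--Brauer variety of dimension $p-1$ attached to the two primary parts of $\alpha$. If $n=4$, let $X_2$ be the variety of lines in $X$. In this case $2\alpha$ is represented by an algebra of degree six, so its index is at most two, and we let $C$ be its conic. The table lists all possible types $c$, each with a variety $P_c$ and a unit $\pi_c\in\Lambda$.
$$
\begin{array}{c|c|c|c}
n & c & P_c & \pi_c\\ \hline
\text{any} & (1,1) & X & [n]\\ \hline
p & \text{the type of }k & \Spec k & 1\\ \hline
2p & (2,1) & S & [p]\\
 & (p,p) & C & [2]\\
 & (2p,p) & \Spec k & 1\\ \hline
4 & (2,1) & X_2 & 1+q^4\\
 & (4,1) & C & [2]\\
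 & (4,2) & \Spec k & 1
\end{array}
$$
In every case, $P_c$ has an $F$-point if and only if the type of $F$ divides $c$.

\subsection{Counting over a division algebra}

Call an extension $F'/F$ {\em mild} if $F'$ and $F$ have the same type. Call an $F$-variety {\em negligible} if it has no point over any mild extension of $F$. The negligible varieties span an ideal of $R_F$. Let $\overline R_F$ be the quotient.

\begin{lm}
\label{count}
Let $U$ be an $F$-variety, let $\delta$ be an integral combination of varieties over $U$, and let $g\in\Lambda$. Suppose that the fibre $\delta_u$ has class $g$ in $\overline R_{F(u)}$ for every point $u$ of the scheme $U$ with mild residue field. Then $\delta$ has class $g\,[U]$ in $\overline R_F$.
\end{lm}
\pf By noetherian induction it suffices to treat a dense open subset of an irreducible $U$. Let $u$ be the generic point and $c$ the type of $F(u)$. After shrinking, $U$ maps to $P_c$. If $F(u)$ is not mild, then $U$ and all varieties over it are negligible.

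Suppose $F(u)$ is mild. After multiplication by a unit of $\Lambda$, the hypothesis expresses $\delta_u-g$ as a combination of negligible varieties in $K_0(\Var_{F(u)})$. This identity involves finitely many varieties, closed subsets and isomorphisms. Each negligible variety is a finite union of locally closed pieces, each mapping to some $P_{c'}$ with $c'$ a proper divisor of $c$. All these data spread out over a dense open subset of $U$, and they give the required identity there.
\epf

In particular, a morphism which is bijective on points over all mild extensions identifies the classes of its source and target in $\overline R_F$.

Let $H$ be the division algebra in the class $\alpha_F$ or $2\alpha_F$. Let $m$ be its degree and put $Q=q^{m^2}$. Since $H$ remains a division algebra over mild extensions, Gaussian elimination gives
$$[\GL_j(H)]=\gamma_j:=\prod_{i=0}^{j-1}(Q^j-Q^i)\qquad\text{in }\overline R_F .$$
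Likewise, the variety of submodules of rank $i$ in $H^j$ has class the Gaussian binomial coefficient $\binom ji_Q$. Finally,
\begin{equation}
\label{pc}
[(P_c)_F]=\pi_c\quad\text{in }\overline R_F,\qquad\text{if $F$ has type $c$.}
\end{equation}
Indeed, $(P_c)_F$ is then a projective space, except that $(X_2)_F$ is the projective line over a quaternion division algebra.

\subsection{The idempotents $e_c$}

\begin{pr}
\label{idem}
There are orthogonal idempotents $e_c\in R$, indexed by the types and with sum $1$, which have the following property. Let $\mathcal Y$ be a $k$-stack and let $g_c\in\Lambda$. Suppose that $[\mathcal Y_F]=g_c$ in $\overline R_F$ for every type $c$ and every field $F$ of type $c$. Then $[\mathcal Y]=\sum_c g_ce_c$.
\end{pr}
\pf List the types as $c_1,\ldots,c_r$ in the order of the table. Let $I_j\subseteq R$ be the $\Lambda$-span of the varieties all of whose residue fields have type among $c_1,\ldots,c_j$. These are ideals, with $I_0=0$ and $I_r=R$. The noetherian induction in the proof of Lemma \ref{count} shows that
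\begin{equation}
\label{cong}
a\,[\mathcal Y]\equiv g_{c_j}a \pmod{I_{j-1}}\qquad\text{for all }a\in I_j .
\end{equation}
This step uses the hypothesis only for fields of type $c_j$. By (\ref{pc}), it therefore applies to $\mathcal Y=P_{c_j}$ with $g_{c_j}=\pi_{c_j}$.

Put $\epsilon_0=0$ and $\epsilon_j=\epsilon_{j-1}+(1-\epsilon_{j-1})[P_{c_j}]/\pi_{c_j}\in I_j$. For $a\in I_j$, induction on $j$ gives
$$a-\epsilon_ja=(1-\epsilon_{j-1})\bigl(a-a[P_{c_j}]/\pi_{c_j}\bigr)=0 .$$
Thus $\epsilon_j$ is an idempotent generating $I_j$. The element $e_{c_j}=\epsilon_j-\epsilon_{j-1}$ lies in $I_j$ and annihilates $I_{j-1}$. Hence (\ref{cong}) yields $e_{c_j}[\mathcal Y]=g_{c_j}e_{c_j}$.
\epf

For example, a Severi--Brauer variety with Brauer class $\alpha$ and dimension $rn-1$ has class $[rn]\,e_o$. In particular $[X]=[n]\,e_o$.

\section{Review of zeta functions and power structures}
\label{review}

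\subsection{Zeta functions}

For a stack $\mathcal Y$, let $Z_{\mathcal Y}(t)$ be the generating series of the quotient stacks $\mathcal Y^d/S_d$. We use the following facts from \cite[\S2]{ek}. The series $Z_{\mathcal Y}$ depends only on the class of $\mathcal Y$. For a quasi-projective variety it equals the generating series of the usual symmetric products. It extends to all $a\in R$, with
$$Z_{a+b}=Z_aZ_b,\qquad Z_{qa}(t)=Z_a(qt).$$

Every $\Phi\in1+tR[[t]]$ can be written uniquely as
$$\Phi=\Exp\Bigl(\sum_{d\ge1}a_dt^d\Bigr):=\prod_{d\ge1}Z_{a_d}(t^d).$$
For $b\in R$ one sets $\Phi^b=\Exp(\sum_d ba_dt^d)$. This operation is multiplicative in $\Phi$, takes sums of exponents to products, and commutes with the substitutions $t\mapsto q^it^j$.

\begin{lm}
\label{char}
If $\Phi=1+at+\cdots$ satisfies $\Phi^{\LL}=\Phi(qt)$, then $\Phi=Z_a$.
\end{lm}
\pf The hypothesis says that $qa_d=q^da_d$ for all $d$. For $d\ge2$ the element $q^d-q$ is a unit, so $a_d=0$.
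\epf

For $f\in t\Lambda[[t]]$ let $\PE(f)=\exp\sum_{j\ge1}f(q^j,t^j)/j$ be the ordinary plethystic exponential. Thus $\PE(q^it^j)=(1-q^it^j)^{-1}$.

\begin{lm}
\label{pe}
The series $\PE(f)$ has coefficients in $\Lambda$, and its image in $R[[t]]$ is $\Exp(f)$.
\end{lm}
\pf It is enough to take $f=gt$ with $g\in\Lambda$. The claim is clear if $g$ is a Laurent polynomial. If it holds for $g$, then it holds for $g/(q^i-1)$. Indeed, both series then solve $\Phi(q^it)=\Phi(t)\PE(gt)$, and this equation has exactly one solution with constant term $1$ over any $\Lambda$-algebra.
\epf

\subsection{The stratification by partitions}

Let $\mathcal F=\coprod_{d\ge0}\mathcal F_d$ be a graded stack with $\mathcal F_0=\Spec k$, and let $Y$ be a quasi-projective variety. For a partition $\nu=1^{a_1}2^{a_2}\cdots$, let $Y^\nu_{\rm reg}$ be the variety of ordered tuples of $\sum a_i$ distinct points of $Y$. Define
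$$\Conf(Y,\mathcal F)=\coprod_\nu\Bigl(Y^\nu_{\rm reg}\times\prod_i\mathcal F_i^{a_i}\Bigr)\Big/\prod_iS_{a_i},$$
graded by the size of $\nu$. The next lemma is proved in \cite{glm} for varieties and in \cite{bm} for stacks. We recall the argument because our field is not algebraically closed.

\begin{lm}
\label{euler}
If $\mathcal F$ has generating series $\Phi$, then $\Conf(Y,\mathcal F)$ has generating series $\Phi^{[Y]}$.
\end{lm}
\pf Denote the second series by $\Psi(\mathcal F)$. Stratifying by the coincidences between two configurations gives $\Psi(\mathcal F\times\mathcal F')=\Psi(\mathcal F)\Psi(\mathcal F')$.

The series $\Psi(\mathcal F)$ is unchanged when some $\mathcal F_d$ is cut into locally closed pieces. It is also unchanged when a piece which is a vector bundle is replaced by the trivial bundle of the same rank. If $\mathcal F$ and $\mathcal F'$ have the same generating series, one can choose $\mathcal H$ degree by degree so that $\mathcal F\times\mathcal H$ and $\mathcal F'\times\mathcal H$ are related by such moves. Hence $\Psi(\mathcal F)$ depends only on $\Phi$.

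Suppose that $\mathcal F$ is the union of the stacks $\mathcal E^d/S_d$, for a stack $\mathcal E$ graded in positive degrees. Then $\Conf(Y,\mathcal F)$ is a stratification of the union of the stacks $(Y\times\mathcal E)^d/S_d$, so the lemma holds for $\mathcal F$. Every $\Phi$ is a quotient of two series of this kind, and the general case follows.
\epf

\section{Euler pairs}

\subsection{A criterion}
\label{crit}

For a family $f=(f_c)$ of elements of $t\Lambda[t]$ indexed by the types, put $\PE(f)=\sum_ce_c\PE(f_c)$. In general this differs from $\Exp(\sum_c e_cf_c)$.

\begin{defi}
{\rm Two families $f,g$ form an {\em Euler pair} if $\PE(g)=\PE(f)^{\LL}$.}
\end{defi}

Let $y=\sum y_{ij}q^it^j\in t\,\ZZ[q^{\pm1},t]$. For $f=\sum_da_d(q)t^d$ and $\Phi\in 1+tR[[t]]$, define
$$f\circ y=\sum_da_d(q)\,y(q^d,t^d),\qquad \Phi\circ y=\prod_{i,j}\Phi(q^it^j)^{y_{ij}} .$$
Then $\PE(f\circ y)=\PE(f)\circ y$. Consequently Euler pairs are closed under sums and under $(f,g)\mapsto(f\circ y,g\circ y)$. By Lemma \ref{pe}, the pair $(h,qh)$ is an Euler pair whenever $h$ does not depend on the type.

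\begin{pr}
\label{criterion}
Let $(f,g)$ be an Euler pair such that $g_o=qf_o$ and
$$(g_c-g_o)(t)=(f_c-f_o)(qt)\qquad\text{for all }c.$$
Suppose that the coefficient of $t$ is $[n]$ in $f_o$ and is zero in every other $f_c$. Then
$$Z_X=\sum_ce_c\PE(x_c),\qquad x_c=[n]\,t+f_c-f_o .$$
\end{pr}
\pf Add the pair $(h,qh)$, with $h=[n]t-f_o$, to $(f,g)$. The result is the Euler pair $(x(t),x(qt))$. The coefficient of $t$ in $\PE(x)$ is $[n]e_o=[X]$. Now apply Lemma \ref{char}.
\epf

\subsection{Twisted spaces with an endomorphism}
\label{linear}

Let $\lambda$ be $\alpha$ or $2\alpha$, and fix a gerbe with Brauer class $\lambda$. A {\em twisted space} is a vector bundle of weight one on this gerbe. Over a field $F$, twisted spaces are equivalent to modules over the division algebra $H$ in the class $\lambda_F$. If $m=\ind\lambda_F$, there is thus exactly one twisted space $W_j$ of dimension $mj$ for each $j\ge0$, and its automorphism group is $\GL_j(H)$. We use the notation
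$$Q=q^{m^2},\qquad P=Q^{-1},\qquad \tau=t^m,\qquad (a)_j=\prod_{i=0}^{j-1}(1-aP^i).$$
Note that $\gamma_j=Q^{j^2}(P)_j$. For a power $a$ of $q$ we have
\begin{equation}
\label{dict}
\frac1{(Pa\tau)_\infty}=\PE\Bigl(\frac{a\tau}{Q-1}\Bigr),\qquad
\frac1{(-Pa\tau)_\infty}=\PE\Bigl(-\frac{a\tau}{Q-1}+\frac{a^2\tau^2}{Q^2-1}\Bigr).
\end{equation}

\begin{pr}
\label{linpair}
The families
$$f^\lambda=\frac{\tau}{Q-1},\qquad g^\lambda=\frac{Q\tau}{Q-1},$$
which depend on the type through $m$, form an Euler pair.
\end{pr}
\pf Let $Y$ be $\Aone$, $\Gm$ or the point $0$. Consider the stack of pairs $(W,u)$, where $W$ is a twisted space and $u\in\End(W)$ has its eigenvalues in $Y$. Let $M_Y(t)$ be its generating series, graded by $\dim W$. Stratify by the multiplicities of the eigenvalues, decompose $W$ into generalized eigenspaces, and translate each eigenvalue to $0$. Lemma \ref{euler} gives $M_Y=M_0^{[Y]}$.

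We now compute in $\overline R_F$. If $m\nmid d$, the stack in degree $d$ is the quotient of a negligible variety by a general linear group, so it contributes zero. By Euler's identity,
$$M_{\Aone}=\sum_j\frac{Q^{j^2}}{\gamma_j}\tau^j=\frac1{(\tau)_\infty}=\PE\Bigl(\frac{Q\tau}{Q-1}\Bigr),\qquad M_{\Gm}=\sum_j\tau^j=\PE(\tau).$$
Proposition \ref{idem} now shows that $M_{\Aone}=\PE(g^\lambda)$ and $M_0=M_{\Aone}/M_{\Gm}=\PE(f^\lambda)$ in $R[[t]]$.
\epf

\subsection{The pair attached to the Klein quadric}
\label{quadratic}

Here $n=4$ and $\lambda=2\alpha$. The isomorphism $\mathrm{PGL}_4\simeq \mathrm{SO}_6/\mu_2$ attaches to $A$ a $\mu_2$-gerbe with Brauer class $2\alpha$; see \cite[\S15]{kmrt}. It also gives a twisted space $V$ of dimension six with a nondegenerate symmetric form $\beta$. The quadric of $\beta$ is $X_2$. Since the gerbe is banded by $\mu_2$, the dual of a twisted space is a twisted space, and the tensor product of two twisted spaces is an ordinary vector space.

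An isotropic line of $V$ is a point of $X_2$. A totally isotropic subspace of dimension two or three determines a point of $X$ or of its dual. Hence, over $F$, the anisotropic part $V_0$ of $V$ has dimension $2s$, where
$$
\begin{array}{c|cccc}
\text{type} & (1,1) & (2,1) & (4,1) & (4,2)\\ \hline
m & 1&1&1&2\\
s & 0&2&3&3
\end{array}
$$
In particular $V_0$ remains anisotropic over mild extensions. Put
$$z=q^{m(m+1)/2},\qquad v=q^{sm}.$$
The vector spaces $\Sym^2W_j$ and $\Hom(W_j,V_0)$ have classes $Q^{\binom j2}z^j$ and $v^{2j}$.

For a regular function $\varphi$ on a variety $T$, set $\int_Te(\varphi)=[\varphi=0]-[\varphi=1]$. Suppose that $T=T'\times\mathbb A^r$ and that $\varphi$ is affine-linear on the fibres over $T'$. Then
$$\int_Te(\varphi)=q^r\int_{T''}e(\varphi),$$
where $T''\subseteq T'$ is the locus on which the linear part vanishes. We call this rule {\em integrating out} the factor $\mathbb A^r$.

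Let $h_j(a)=\sum_i\binom ji_Pa^i$ be the Rogers--Szeg\H o polynomials, and put $n_j(a)=(-1)^jQ^{\binom j2}h_j(-a)$. By Gaussian binomial inversion, the $n_j$ are characterized by
\begin{equation}
\label{inv}
\sum_i\binom ji_Qn_i(a)=Q^{\binom j2}a^j .
\end{equation}
We shall use two classical identities \cite[Ch.~3, Examples]{an}:
\begin{equation}
\label{rogers}
\begin{aligned}
\sum_j\frac{h_j(a)}{(P)_j}T^j&=\frac1{(T)_\infty(aT)_\infty},\\
\sum_j\frac{h_j(a)h_j(b)}{(P)_j}T^j&=\frac{(abT^2)_\infty}{(T)_\infty(aT)_\infty(bT)_\infty(abT)_\infty}.
\end{aligned}
\end{equation}

\begin{lm}
\label{gauss}
Let $G_j=\int e(\langle b,x^*\beta\rangle)$, where $x$ ranges over $\Hom(W_j,V)$ and $b$ over the nondegenerate elements of $\Sym^2W_j$. In $\overline R_F$, the variety of nondegenerate $b$ has class $n_j(z)$, and
$$G_j=q^{3mj}v^j\,n_j(z/v^2).$$
\end{lm}
\pf We argue by induction on $j$, simultaneously for all fields of the given type. Stratify $\Sym^2W_j$ by the image of $b:W_j^*\to W_j$. Lemma \ref{count} and (\ref{inv}) give the first assertion.

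Write $V=V_0\perp(U\oplus U^*)$, with $U$ and $U^*$ totally isotropic, and accordingly $x=(x_0,x_1,x_2)$. As $b$ is nondegenerate, integrating out $x_2$ forces $x_1=0$. Hence $G_j=q^{(3-s)mj}G_j^0$, where $G^0_j$ is the same integral for $V_0$.

Now extend the integral for $V_0$ to all $b\in\Sym^2W_j$. Integrating out $b$ forces $x^*\beta=0$. Over a mild extension this means $x=0$, so the result is $Q^{\binom j2}z^j$. Stratifying instead by the image of $b$ gives
$$Q^{\binom j2}z^j=\sum_i\binom ji_QG_i^0\,v^{2(j-i)}.$$
By (\ref{inv}), $G_j^0=v^{2j}n_j(z/v^2)$.
\epf

\begin{pr}
\label{quadpair}
The following families form an Euler pair:
\begin{align*}
f^V&=\frac{z/v-v}{Q-1}\,\tau+\frac{z^2(1+Q^{-1}-v^{-2})}{Q^2-1}\,\tau^2,\\
g^V&=\frac{z(z/v-v)}{Q-1}\,\tau+\frac{z^2v^2}{Q^2-1}\,\tau^2 .
\end{align*}
\end{pr}
\pf Let $Y$ be $\Aone$, $\Gm$ or $0$. Consider the stack of quadruples $(W,u,\omega,x)$, where $(W,u)$ is as in Proposition \ref{linpair}, $\omega\in\bigwedge^2W^*$, $x\in\Hom(W,V)$, and
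\begin{equation}
\label{moment}
\beta(xw,xw')=\omega(uw,w')-\omega(w,uw') .
\end{equation}
Both sides are symmetric in $w,w'$. Let $N_Y(t)$ be the generating series of this stack.

Equation (\ref{moment}) is unchanged when a scalar is added to $u$. The operator $u\otimes1-1\otimes u$ is invertible on the tensor product of two distinct generalized eigenspaces. So the off-diagonal blocks of (\ref{moment}) determine the off-diagonal blocks of $\omega$ and impose no other condition. A quadruple is therefore the same as a quadruple on each generalized eigenspace. By Lemma \ref{euler}, $N_Y=N_0^{[Y]}$.

We compute $N_{\Aone}$ and $N_{\Gm}$ in $\overline R_F$. As before, only the spaces $W=W_j$ contribute; put $d=mj$. Pair the difference of the two sides of (\ref{moment}) with a variable $b\in\Sym^2W$, and integrate over all $(u,\omega,x,b)$. Integrating out $b$ gives $q^{\binom{d+1}2}$ times the class of the variety of solutions. Integrating out $\omega$ gives a factor $q^{\binom d2}$ and forces $ub=bu^*$. So the variety of solutions has class
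$$q^{-d}\int_{\{(u,b,x)\,:\,ub=bu^*\}}e(\langle b,x^*\beta\rangle).$$

Stratify by the image $W'\simeq W_i$ of $b$, and choose a complement $W''$. The condition $ub=bu^*$ says that $u$ preserves $W'$ and that $b'=ub$ lies in $\Sym^2W'$. The restriction of $u$ to $W'$ is determined by $b'$, and it is invertible exactly when $b'$ is nondegenerate. Thus $b'$ ranges over a variety of class
$$r_i^{\Aone}=Q^{\binom i2}z^i\qquad\text{or}\qquad r_i^{\Gm}=n_i(z).$$
The block $W''\to W'$ of $u$ contributes $Q^{i(j-i)}$. The restriction of $x$ to $W''$ contributes $q^{6m(j-i)}$. The block $W''\to W''$ of $u$ is any endomorphism with eigenvalues in $Y$. Now divide by $\gamma_j=\binom ji_QQ^{i(j-i)}\gamma_i\gamma_{j-i}$ and use Lemmas \ref{count} and \ref{gauss}. We obtain
\begin{equation}
\label{factor}
N_Y(t)=K_Y(q^2t)\,M_Y(q^5t),\qquad K_Y(t)=\sum_i\frac{n_i(z/v^2)\,r_i^Y}{\gamma_i}\,(v\tau)^i .
\end{equation}
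The identities (\ref{rogers}), with $T=-Pzv\tau$ and $T=Pv\tau$ respectively, give
$$K_{\Aone}=\frac1{(-Pzv\tau)_\infty(Pz^2v^{-1}\tau)_\infty},\qquad
K_{\Gm}=\frac{(P^2z^2\tau^2)_\infty}{(Pv\tau)_\infty(-Pzv^{-1}\tau)_\infty}\,K_{\Aone}.$$
By (\ref{dict}), $K_{\Aone}=\PE(g^V)$ and $K_{\Aone}/K_{\Gm}=\PE(f^V)$.

Proposition \ref{idem} transports (\ref{factor}) to $R[[t]]$. There it says that $\PE(f^V)(q^2t)$ equals $N_0(t)/M_0(q^5t)$, and that $\PE(g^V)(q^2t)$ is the $\LL$-th power of this series.
\epf

\section{The zeta function of $X$}

A series in $1+tR[[t]]$ is {\em rational} if it is a quotient of two polynomials with constant term $1$. Rational series form a group which is stable under $\Phi\mapsto\Phi\circ y$. If every $x_c$ lies in $t\,\ZZ[q,t]$, then $\sum_ce_c\PE(x_c)$ is rational.

\subsection{Prime index}
\label{prime}

This case illustrates the method and is needed in \S\ref{twice}. Since $p$ and $p-1$ are coprime, the element
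$$\theta(q)=q^{p-1}\,\frac{(q^{p(p-1)}-1)(q-1)}{(q^p-1)(q^{p-1}-1)}$$
lies in $\ZZ[q]$. It satisfies $(q^p-q)[p]\,\theta=q^{p^2}-q^p$.

\begin{lm}
\label{primeindex}
Let $n=p$ and put $\Phi=\PE(f^\alpha\circ(q^p-1)t)$. Then
\begin{align*}
Z_X&=\bigl(\Phi\circ(t-\theta t^p)\bigr)\cdot\PE([p]\theta\,t^p)\\
&=e_o\PE([p]t)+(1-e_o)\PE\Bigl(\frac{q^{p^2}-q}{q^p-q}\,t^p-\theta(q^p)\,t^{p^2}\Bigr).
\end{align*}
\end{lm}
\pf Compose the pair $(f^\alpha,g^\alpha)$ with $y=(q^p-1)(t-\theta t^p)$. On the split type $o$ and the other type $c$ we get
$$f_o=[p](t-\theta t^p),\quad g_o=qf_o,\qquad f_c=t^p-\theta(q^p)t^{p^2},\quad g_c=q^{p^2}f_c .$$
The condition of Proposition \ref{criterion} is clear for the coefficients of $t$ and $t^{p^2}$. For $t^p$ it reads $q^{p^2}+q[p]\theta=q^p(1+[p]\theta)$, which is the identity above.
\epf

For an anisotropic conic $C$ over $F$, this gives $Z_C=\PE([3]t^2-q^2t^4)$ in $\overline R_F[[t]]$.

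\subsection{Index four}

Number the types $(1,1),(2,1),(4,1),(4,2)$ as $1,2,3,4$.

\begin{tm}
\label{four}
Let $X$ be the Severi--Brauer threefold of a central division algebra of degree four. Then $Z_X=\sum_{i=1}^4e_i\PE(x_i)$, where
\begin{align*}
x_1&=[4]\,t,\\
x_2&=(1+q^4)[3]\,t^2-q^2(1+q^8)\,t^4,\\
x_3&=\bigl([7]_{q^2}+q^3(1+q^3)[4]\bigr)t^4-q^4[3]_{q^4}[5]_{q^2}\,t^8+q^{16}(1+q^4)(1+q^{12})\,t^{16},\\
x_4&=x_3-q^3(1+q^3)[4]\,t^4+q^6(1+q^4)(1+q^6)[3]\,t^8-q^{14}(1+q^8)(1+q^{12})\,t^{16}.
\end{align*}
In particular, $Z_X$ is rational.
\end{tm}
\pf For a polynomial $y$ write $y'=y(q^2,t^2)$ and $y''=y(q^4,t^4)$. Define
\begin{align*}
\xi&=t-q[3]\,t^2+q^4(1+q)(1+q^3)\,t^4,\\
\kappa&=t^2-q^2(1+q^2)(1-q+q^2)\,t^4,\\
\rho&=q^3(1+q)\kappa=q^3(1+q)\,t^2-q^5(1+q^2)(1+q^3)\,t^4,\\
\sigma&=q^6(q^4-1)\,t^4+q(q^5-1)(1+q)\kappa-q^9\kappa' .
\end{align*}
Put
$$f=f^{\alpha}\circ\bigl((q^4-1)\xi\bigr)+f^V\circ\rho+f^{2\alpha}\circ\sigma,$$
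and define $g$ in the same way from $g^\alpha$, $g^V$ and $g^{2\alpha}$. By Propositions \ref{linpair} and \ref{quadpair}, $(f,g)$ is an Euler pair. We check the hypotheses of Proposition \ref{criterion}.

On the four types, the first summand of $f$ is
$$[4]\xi,\qquad (1+q^4)\xi',\qquad \xi'',\qquad \xi''.$$
The first summand of $g$ is obtained by multiplying these by $q,q^4,q^{16},q^{16}$.

On types $1,2,3$, where $s=0,2,3$, the other two summands of $f$ and of $g$ add up respectively to
\begin{gather*}
\frac{(q^{1-s}-q^s)\rho+\sigma}{q-1}+\frac{q^2+q-q^{2-2s}}{q^2-1}\,\rho',\\
q\,\frac{(q^{1-s}-q^s)\rho+\sigma}{q-1}+\frac{q^{2+2s}}{q^2-1}\,\rho' .
\end{gather*}
On type $4$ they add up to
\begin{gather*}
\frac{(q^{-3}-q^6)\rho'+\sigma'}{q^4-1}+\frac{q^6+q^2-q^{-6}}{q^8-1}\,\rho'',\\
\frac{(1-q^9)\rho'+q^4\sigma'}{q^4-1}+\frac{q^{18}}{q^8-1}\,\rho'' .
\end{gather*}
Hence $g_1=qf_1$, and the coefficients of $t$ are as required.

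Set $\eta=[4]\xi+q^{-1}(1+q)^2\rho=[4]t-q(1+q)(1+q^4)t^2$. Subtracting the expressions for consecutive types, we find
\begin{align*}
f_2-f_1&=\eta'/(1+q^2)-\eta,\\
g_2-g_1&=q^4\eta'/(1+q^2)-q\eta,\\[3pt]
f_3-f_2&=\xi''-(1+q^4)(\xi'+q^{-2}\rho)+q^{-4}\rho',\\
g_3-g_2&=q^{16}\xi''-(1+q^4)(q^4\xi'+q^{-1}\rho)+q^{6}\rho',\\[3pt]
f_4-f_3&=-q^3[4](\kappa'+q^3t^4)+q^6(1+q^4)(\kappa''+q^6t^8),\\
g_4-g_3&=-q^7[4](q^3\kappa'+t^4)+q^{16}(1+q^4)(q^6\kappa''+t^8).
\end{align*}
We claim that $f_{i+1}-f_i=x_{i+1}-x_i$. We also claim that the coefficient of $t^N$ in $g_{i+1}-g_i$ is $q^N$ times its coefficient in $f_{i+1}-f_i$.

For $i=1$, both claims follow from $\eta'/(1+q^2)=(1+q^4)t^2-q^2(1+q^8)t^4$.

For $i=2$, the coefficients of $t^2$ in the two differences are $-(1+q^4)[3]$ and $-q^2(1+q^4)[3]$. The coefficients of $t^4$ are
$$1+2q^2+q^3+2q^4+q^5+3q^6+q^7+2q^8+q^9+2q^{10}+q^{12}$$
and $q^4$ times this polynomial. For $t^8$ we use $(1+q^6)[3]_{q^2}=(1+q^2)[3]_{q^4}$. The two coefficients are then
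\begin{align*}
-[3]_{q^4}\bigl(q^4+q^6[4]_{q^2}\bigr)&=-q^4[3]_{q^4}[5]_{q^2},\\
-[3]_{q^4}\bigl(q^{20}+q^{12}[4]_{q^2}\bigr)&=-q^{12}[3]_{q^4}[5]_{q^2}.
\end{align*}
Only $\xi''$ contributes to $t^{16}$, and there the claims are immediate.

For $i=3$, the coefficients of $t^4$ are $-q^3(1+q^3)[4]$ and $-q^7(1+q^3)[4]$. The coefficient of $t^8$ in $[4]\kappa'$ is $-q^4(1+q)(1+q^4)(1+q^6)$. So the coefficients of $t^8$ in the two differences are
$$q^6(1+q^4)(1+q^6)[3]\qquad\text{and}\qquad q^{14}(1+q^4)(1+q^6)[3].$$
Only $\kappa''$ contributes to $t^{16}$. It gives $-q^{14}(1+q^8)(1+q^{12})$ and $q^{16}$ times this polynomial.

Both claims are proved, and Proposition \ref{criterion} gives the theorem.
\epf

\subsection{Index $2p$}
\label{twice}

\begin{pr}
\label{twop}
If $n=2p$ with $p$ an odd prime, then $Z_X$ is rational.
\end{pr}
\pf By Proposition \ref{idem}, $[X]=[2p]e_o$ and $[C\times S]=[2][p]e_o$. The quotient $[2p]/([2][p])$ lies in $\ZZ[q]$. It is therefore enough to prove that $Z_{C\times S}=Z_S^{[C]}$ is rational.

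Let $D$ be the division algebra of degree $p$ attached to $S$. Let $\Phi_C(t)$ be the generating series whose $d$-th coefficient is the class of the variety of left ideals of colength $pd$ in $D\otimes\mathcal O_C$. Let $\Phi_0(t)$ be the analogous series for $D[[u]]$. Locally on $C$, an \'etale coordinate identifies the completed local rings with power series rings. Stratifying by the support of the quotient and applying Lemma \ref{euler}, we get $\Phi_C=\Phi_0^{[C]}$.

If $D_F$ is split, the ideals of finite colength in $D_F[[u]]$ correspond to sublattices of $F[[u]]^p$. The Hermite normal form gives $\Phi_0=\PE([p]t)$. If $D_F$ is a division algebra, these ideals are generated by the powers of $u$, so $\Phi_0=\PE(t^p)$ in $\overline R_F[[t]]$. By Proposition \ref{idem} applied to $D$, the series $\Phi_0$ is the series $\Phi$ of Lemma \ref{primeindex} for $S$. Raising the first formula of that lemma to the power $[C]$ gives
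$$Z_{C\times S}=\bigl(\Phi_C\circ(t-\theta t^p)\bigr)\cdot\bigl(Z_C\circ([p]\theta\,t^p)\bigr).$$
Since $Z_C$ is rational, it remains to treat $\Phi_C$. We compute it on each type.

If $D_F$ is split, then $\Phi_C=\prod_{i=0}^{p-1}Z_C(q^it)$ over $F$. In $\overline R_F[[t]]$ the series $Z_C$ is $\PE([2]t)$ or $\PE([3]t^2-q^2t^4)$, according to whether $C$ has an $F$-point.

Suppose that $D_F$ is a division algebra. It remains one over $F(C)$, because $p$ is odd and $C$ becomes rational over an extension of degree at most two. Let $E\subseteq D\otimes\mathcal O_{C_F}$ be a left ideal of finite colength. Its Harder--Narasimhan filtration is stable under $D$, and its generic fibre is a simple module. So $E$ is semistable, and over $\overline F$ it is $\mathcal O(-j)^{p^2}$ for some $j\ge0$. If $C$ has no $F$-point, then $\det E$ has even degree, so $j$ is even. In either case $E\simeq D\otimes\mathcal L^{-1}$, where $\mathcal L$ is the line bundle of degree $j$ on $C_F$.

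Every nonzero homomorphism $D\otimes\mathcal L^{-1}\to D\otimes\mathcal O_{C_F}$ is injective. These ideals therefore correspond to the lines in the left $D_F$-module $D\otimes H^0(\mathcal L)$, which has rank $j+1$. The same holds over every mild extension. With $Q=q^{p^2}$, Lemma \ref{count} gives $\Phi_C=\sum_j[j+1]_Q\,t^{pj}$, summed over all $j$ or over the even $j$. These two sums are
$$\frac1{(1-t^p)(1-Qt^p)}\qquad\text{and}\qquad\frac{1+Qt^{2p}}{(1-t^{2p})(1-Q^2t^{2p})}.$$
By Proposition \ref{idem}, $\Phi_C$ is rational.
\epf

\subsection{The rationality theorem}

\begin{tm}
\label{main}
Let $Y$ be a Severi--Brauer variety over a field of characteristic zero, whose index is $1$, $4$, a prime, or twice a prime. Then $Z_Y(t)$ is rational over $K_0(\Var_k)[\LL^{-1},(\LL^i-1)^{-1}:i\ge1]$. In particular, this holds for every Severi--Brauer variety of dimension at most six.
\end{tm}
\pf A projective space has a rational zeta function. Otherwise, let $X$ be the Severi--Brauer variety of the division algebra in the class of $Y$, and write $\dim Y=rn-1$. Then $[Y]=[rn]e_o=[r]_{q^n}[X]$, so
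$$Z_Y(t)=\prod_{i=0}^{r-1}Z_X(q^{ni}t).$$
Apply Lemma \ref{primeindex}, Theorem \ref{four} or Proposition \ref{twop}. If $\dim Y\le6$, the index is at most seven, and so it is on the list.
\epf

\begin{rmk}
{\rm The ring $R$ maps to the dimensional completion of $K_0(\Var_k)[\LL^{-1}]$. Theorems \ref{four} and \ref{main} therefore hold there as well.}
\end{rmk}

\begin{rmk}
\label{nontrivial}
{\rm The nonsplit terms in Theorem \ref{four} survive in $R$. For a smooth projective variety $Y$, let $\chi(Y)\in\ZZ[q]$ be the Poincar\'e polynomial of its Chow groups modulo $2$, taken modulo the kernel of the intersection pairing. By the blow-up formula and Bittner's presentation \cite{bi}, $\chi$ extends to a $\Lambda$-linear map $R\to\Lambda$. It vanishes on the ideal generated by any smooth projective variety whose closed points all have even degree.

Let $n=4$ and let $c$ be the type of $k$. Extensions of odd degree are mild. Hence $\chi$ vanishes on the ideals generated by the $P_{c'}$ with $c'$ preceding $c$. By the construction of the idempotents, $\chi(e_c)=1$, and $\chi$ vanishes on the other $e_{c'}$. Theorem \ref{four} then gives
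$$\chi([\Sym^4X])=\begin{cases}[7]_{q^2}+q^3(1+q^3)[4]&\text{if $A$ has period two,}\\ [7]_{q^2}&\text{if $A$ has period four.}\end{cases}$$
Thus the zeta function is not given by a formula depending on the index alone.}
\end{rmk}

\end{document}
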